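\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{recall}[theorem]{Recall}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dfn}[1]{{\bfseries\itshape #1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\op}{^{\mathrm{op}}}
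\newcommand{\laxslice}[2]{{#1}/_{\mathrm{lax}}\,{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Oplax}{Oplax}
\DeclareMathOperator{\Mark}{Mark}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A short proof of the calculus of colimits in lax slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mesiti extended the description of colimits in a slice category to dimension 2, by showing that the domain 2-functor from a lax slice preserves, reflects and lifts suitable 2-colimits. We give a short proof of this result, which uses neither lax adjunctions nor the theory of $\F$-categories.

Preservation follows from a product decomposition of hom-categories. Reflection and lifting follow from the fact that cocones in a lax slice form a comma category.

The argument also gives a stronger statement. If the base has products, the domain 2-functor preserves every 2-colimit, with no condition on the diagram or on the cocone. We deduce a characterization of all universal cocones in the lax slice.
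\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In dimension 1, colimits in a slice $\Cc/M$ are computed on domains. The functor $\dom\colon\Cc/M\to\Cc$ reflects and lifts them, and it preserves them when $\Cc$ has products. In particular, if $(\theta_j\colon Dj\to C)_j$ is a colimit cocone, any map out of $C$ decomposes as
\begin{equation}\label{eq:dimone}
\big(C\xrightarrow{\,q\,}M\big)=\colim_j\big(Dj\xrightarrow{\,q\theta_j\,}M\big)\quad\text{in }\Cc/M.
\end{equation}

The main result of Mesiti's~\cite{Mesiti} is the 2-dimensional form of these facts, and our purpose is to give it a simpler proof. It concerns the lax slice $\laxslice{\E}{M}$ of a 2-category $\E$, whose morphisms are triangles containing a 2-cell. A morphism is called tight if that 2-cell is an identity, and cartesian if it is invertible. Diagrams are indexed by a 2-category with some marked arrows, and an $\F$-diagram is one that sends these to tight morphisms. A marked cocone is an oplax cocone that commutes strictly over the marked arrows, and a marked cocylinder is the weighted version of this notion. Full definitions are in Recalls~\ref{rec:slice}, \ref{rec:cocylinder} and~\ref{rec:cocone}.

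We collect the results to be proved in one statement.

\begin{theorem}\label{thm:main}
Let $M$ be an object of a $2$-category $\E$ and let $\J$ be a small marked $2$-category. The $2$-functor $\dom\colon\laxslice{\E}{M}\to\E$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Preservation)} If the products $M\times E$ exist, $\dom$ preserves all universal marked cocylinders. In particular, it preserves all universal marked cocones and all weighted $2$-colimits.
\item \textup{(Reflection)} For any $2$-functor $\J\to\laxslice{\E}{M}$, a marked cocone with cartesian components is universal if its image under $\dom$ is.
\item \textup{(Decomposition)} Let $\theta$ be a universal marked cocone for $D\colon\J\to\E$ with vertex $C$. Every $q\colon C\to M$ is the vertex of a universal marked cocone, lying over $\theta$ and with tight components, for the $\F$-diagram
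\[
L^q\colon\J\to\laxslice{\E}{M},\qquad L^qj=q\theta_j,\quad L^qa=(Da,q\theta_a),\quad L^q\delta=D\delta.
\]
Moreover, $\dom$ is a $2$-colim-fibration.
\item \textup{(Lifting)} If $H\colon\J\to\laxslice{\E}{M}$ is an $\F$-diagram, every universal marked cocone for $\dom H$ lifts to exactly one marked cocone for $H$ with tight components. This lifting is universal and its components jointly detect tightness.
\end{enumerate}
\end{theorem}

Parts (ii), (iii) and (iv) correspond to Theorem~3.14, Theorem~3.15 and Proposition~4.3 (with Remark~3.16) of~\cite{Mesiti}, where $\J$ is a 2-category of elements. Part~(i) strengthens the preservation statements of Theorem~4.5 and Proposition~4.8 of~\cite{Mesiti}. Those are restricted to $\F$-diagrams and, for a general weight, to cocylinders with tight components. We have not found the unrestricted statement in the literature.

The original proof of preservation has three stages. The first is a general theorem on right-semi-lax left $\F$-adjoints, set in the enhanced 2-category theory of Lack and Shulman's~\cite{LackShulman}. The second builds such an adjunction for $\dom$, from a universal mapping property for lax adjoints found in Gray's~\cite{GrayFormal}. The third reopens the general proof in order to weaken a hypothesis. Reflection is verified separately for the existence and the uniqueness of 1-cells and of 2-cells. Parts (iii) and (iv) then pass through a construction that lifts cocones along arbitrary discrete 2-fibrations.

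We replace these arguments with two isomorphisms, both read off from the definitions. Write $\Sl$ for the lax slice. The first isomorphism is
\[
\Sl\big(t,\,M\times E\xrightarrow{\pr_1}M\big)\;\cong\;\Sl(t,\id_M)\times\E(\dom t,E).
\]
It is strictly 2-natural in $t$ and its first factor is never empty. Cancelling that factor proves~(i), in Theorem~\ref{thm:preservation}. The object $M\times E$ is the classical one, and Mesiti uses it too. The closest precedent for our argument is the proof of~\cite[Proposition~4.8]{Mesiti}, where uniqueness is obtained by changing one coordinate of a map into $M\times E$ and keeping the other. Remark~\ref{rem:comparison} explains the difference.

The second isomorphism identifies the marked cocones in $\Sl$ with a comma category formed from cocones in $\E$ (Proposition~\ref{prop:comma}). The hom-categories of $\Sl$ are comma categories of the same form, and (ii) amounts to comparing the two. The resulting factorizations are those constructed in~\cite{Mesiti}, but their coherence no longer needs to be checked. Parts (iii) and (iv) are the case in which the triangles commute strictly.

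Two other lines of work bear on the theorem. When $\E$ has products, $\Sl$ consists of the coalgebras for $M\times-$ and their lax morphisms; see Clementino and Lucatelli Nunes's~\cite{CLN}. Part (iv) is then akin to the duals of the lifting theorems in Lack's~\cite{Lack}, Lack and Shulman's~\cite{LackShulman} and Szyld's~\cite{Szyld}. That route requires products, which (ii)--(iv) do not, as well as 2-dimensional monad theory. For $\E=\Cat$, Clementino, Lucatelli Nunes and Prezado's~\cite{CLNP} computes ordinary colimits in $\Sl$ by the fibrational method of Gray's~\cite{GrayFibred}, and notes that $\dom$ has a right adjoint if $M$ has a terminal object. Our description of all universal cocones (Theorem~\ref{thm:characterization}) follows the same classical pattern: a colimit in the base, followed by a universal problem above it.

The proof of Theorem~\ref{thm:main} relies on no outside result. As in~\cite{Mesiti}, we quote Street's~\cite{Street} and Descotte, Dubuc and Szyld's~\cite{DDS} to translate (iii) into the language of weights. The general theorem on lax $\F$-adjoints and the change of base theorems of~\cite{Mesiti} are separate results, which we neither use nor reprove.

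\subsection*{Outline of the paper}

In Section~\ref{sec:preservation}, we fix notation and prove part (i).

In Section~\ref{sec:reflection}, we describe diagrams and cocones in a lax slice and obtain parts (ii) and (iii), together with their weighted and bicategorical forms.

In Section~\ref{sec:lifting}, we prove part (iv). We then determine all universal cocones in the lax slice of a 2-category with products, and give two examples.

\section{Products and preservation of colimits}\label{sec:preservation}

This section contains the definitions of the lax slice and of the most general colimits that we consider, followed by the preservation theorem. All 2-categories and 2-functors are strict, and products are understood in the $\Cat$-enriched sense. Juxtaposition denotes composition of 1-cells and whiskering, while a dot denotes vertical composition. We fix a 2-category $\E$ and an object $M$ of it.

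\begin{recall}\label{rec:slice}
The objects of the \dfn{lax slice} $\Sl=\laxslice{\E}{M}$ are the morphisms of $\E$ with codomain $M$. For $t\colon K\to M$ and $g\colon E\to M$, the hom-category is the comma category
\[
\Sl(t,g)=t\downarrow\big(g\circ-\colon\E(K,E)\to\E(K,M)\big).
\]
Thus a morphism $t\to g$ is a pair $(u,\gamma)$ with $u\colon K\to E$ and $\gamma\colon t\Rightarrow gu$. A 2-cell $(u,\gamma)\Rightarrow(u',\gamma')$ is a 2-cell $\alpha\colon u\Rightarrow u'$ such that $g\alpha\cdot\gamma=\gamma'$. Morphisms compose by
\[
(v,\beta)(u,\gamma)=(vu,\ \beta u\cdot\gamma),
\]
and 2-cells compose as in $\E$. We call $(u,\gamma)$ \dfn{tight} if $\gamma$ is an identity and \dfn{cartesian} if $\gamma$ is invertible.

The 2-functor $\dom\colon\Sl\to\E$ sends $t$, $(u,\gamma)$ and $\alpha$ to $K$, $u$ and $\alpha$. It is faithful on hom-categories. By the equation $g\alpha\cdot\gamma=\gamma'$, it also reflects identity 2-cells and invertible 2-cells.
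\end{recall}

\begin{recall}\label{rec:cocylinder}
A \dfn{marked 2-category} is a 2-category $\J$ with a chosen class of 1-cells; we always take $\J$ small. Given 2-functors $W,P\colon\J\op\to\Cat$, an oplax natural transformation $\mu\colon W\Rightarrow P$ consists of functors $\mu_j\colon Wj\to Pj$ and natural transformations $\mu_a\colon\mu_j\,Wa\Rightarrow Pa\,\mu_k$ for $a\colon j\to k$, compatible with identities, composites and 2-cells. Let $\{W,P\}$ be the category of those $\mu$ for which $\mu_a$ is an identity whenever $a$ is marked, with modifications as morphisms. It is functorial with respect to 2-natural transformations in $P$. Functors and natural transformations into a product of categories are pairs, and equations between them are checked in each factor. Hence
\begin{equation}\label{eq:products}
\{W,P\times Q\}\cong\{W,P\}\times\{W,Q\}.
\end{equation}

A \dfn{marked cocylinder} for a 2-functor $H\colon\J\to\K$, with weight $W$ and vertex $C$, is an object $\mu$ of $\{W,\K(H-,C)\}$. It is \dfn{universal} if the comparison functor
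\[
\mu^*_X\colon\K(C,X)\to\{W,\K(H-,X)\},\qquad u\mapsto u\mu,
\]
is an isomorphism for every $X\in\K$. When all arrows of $\J$ are marked, this defines the weighted 2-colimit $C=\colim^WH$.
\end{recall}

\begin{theorem}\label{thm:preservation}
Suppose that $M\times E$ exists for every $E\in\E$. If $\mu$ is a universal marked cocylinder for a $2$-functor $H\colon\J\to\Sl$, then $\dom\mu$ is universal.
\end{theorem}

\begin{proof}
Let $W$ be the weight and $q\colon C\to M$ the vertex of $\mu$. Fix $E\in\E$, and write $\pi$ for $\pr_1\colon M\times E\to M$ regarded as an object of $\Sl$. A morphism $t\to\pi$ has the form $(\pair{r}{u},\gamma)$ with $\gamma\colon t\Rightarrow r$. A 2-cell between two of these has the form $\pair{\rho}{\alpha}$ with $\rho\cdot\gamma=\gamma'$. No condition involves $u$ or $\alpha$, so
\begin{equation}\label{eq:split}
\Sl(t,\pi)\cong\Sl(t,\id_M)\times\E(\dom t,E).
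\end{equation}
The first component of this isomorphism is composition with $(\pr_1,\id)\colon\pi\to\id_M$. The second is $\dom$ followed by composition with $\pr_2$. Both are 2-natural in $t\in\Sl$, and therefore \eqref{eq:products} gives a commutative square
\[
\begin{tikzcd}[row sep=7ex,column sep=5ex]
{\Sl(q,\pi)} \arrow[r,"{\cong}"] \arrow[d,"{\mu^*_\pi}"'] &
{\Sl(q,\id_M)\times\E(C,E)} \arrow[d,"{\mu^*_{\id_M}\times(\dom\mu)^*_E}"] \\
{\{W,\Sl(H-,\pi)\}} \arrow[r,"{\cong}"'] &
{\{W,\Sl(H-,\id_M)\}\times\{W,\E(\dom H-,E)\}.}
\end{tikzcd}
\]
Its left side is invertible, hence so is its right side. Now, if a product of functors $R\times T$ is invertible and the domain of $R$ has an object $x$, then $T$ is invertible, with inverse $y\mapsto\pr_2(R\times T)^{-1}(Rx,y)$. Taking $x=(q,\id)\in\Sl(q,\id_M)$, we find that $(\dom\mu)^*_E$ is invertible.
\end{proof}

\begin{remark}
The strict/oplax $\F$-colimits of~\cite{Mesiti} are universal marked cocylinders in which certain components are tight and jointly detect tightness. In $\E$ all morphisms are declared tight, so these extra conditions hold automatically there. Theorem~\ref{thm:preservation} thus includes the preservation of such colimits.
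\end{remark}

\begin{remark}\label{rem:comparison}
The proof in~\cite{Mesiti} uses the section $u\mapsto(\pair{t}{u},\id)$ of the second projection in~\eqref{eq:split}, for all $t$ at once. This section is strictly natural on tight morphisms but not in general, which is what brings in lax adjunctions and tightness hypotheses. We keep the whole of~\eqref{eq:split}, and choose an object of the first factor only at the vertex $q$. No naturality is then required of that choice.
\end{remark}

\section{Cocones in lax slices and reflection of colimits}\label{sec:reflection}

We turn to conical shapes, and no longer assume that $\E$ has products. After expressing diagrams and cocones in $\Sl$ in terms of $\E$, we prove reflection and deduce the 2-dimensional form of equation~\eqref{eq:dimone}.

\begin{recall}\label{rec:cocone}
An \dfn{oplax cocone} $\theta$ for $D\colon\J\to\K$ with vertex $X$ consists of components $\theta_j\colon Dj\to X$ and of 2-cells $\theta_a\colon\theta_j\Rightarrow\theta_k\,Da$ for $a\colon j\to k$, such that
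\begin{equation}\label{eq:cocone}
\theta_{\id}=\id,\qquad\theta_{ba}=(\theta_b\,Da)\cdot\theta_a,\qquad(\theta_k\,D\delta)\cdot\theta_a=\theta_{a'}
\end{equation}
for all $b\colon k\to l$ and $\delta\colon a\Rightarrow a'$. A \dfn{modification} $m\colon\theta\to\theta'$ is a family of 2-cells $m_j\colon\theta_j\Rightarrow\theta'_j$ such that
\begin{equation}\label{eq:modification}
\theta'_a\cdot m_j=(m_k\,Da)\cdot\theta_a.
\end{equation}
These form a category $\Oplax(D,X)$. The \dfn{marked cocones}, those with $\theta_a=\id$ for every marked $a$, form a full subcategory $\Mark(D,X)$. They are the marked cocylinders for the constant weight $\Delta1$. The vertex of a universal one is the \dfn{marked oplax colimit} of $D$.

A 2-functor $\J\to\Sl$ is an \dfn{$\F$-diagram} if it sends marked arrows to tight morphisms.
\end{recall}

For $\F$-diagrams, part (a) below is~\cite[Proposition~4.2]{Mesiti}. Part (b) extends it from diagrams to cocones.

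\begin{proposition}\label{prop:comma}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The $2$-functors $H\colon\J\to\Sl$ correspond bijectively to the pairs $(D,\lambda)$ of a $2$-functor $D\colon\J\to\E$ and a cocone $\lambda\in\Oplax(D,M)$, by
\[
Hj=\lambda_j,\qquad Ha=(Da,\lambda_a),\qquad H\delta=D\delta.
\]
The $\F$-diagrams are the pairs in which $\lambda$ is marked.
\item For $H=(D,\lambda)$ and $g\colon E\to M$, there is an isomorphism of categories
\[
\Mark(H,g)\cong\lambda\downarrow\big(g\circ-\colon\Mark(D,E)\to\Oplax(D,M)\big).
\]
The cocone corresponding to a pair $(\theta,\ \phi\colon\lambda\to g\theta)$ lies over $\theta$ and has components $(\theta_j,\phi_j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The three equations~\eqref{eq:cocone} for $\lambda$ say that $H$ preserves identity 1-cells, that it preserves composites of 1-cells, and that $D\delta$ is a 2-cell $Ha\Rightarrow Ha'$. The other axioms for a 2-functor are equations between parallel 2-cells, so they hold for $H$ exactly when they hold for $D$. Finally, $Ha$ is tight exactly when $\lambda_a=\id$.

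(b) The data of a cocone for $H$ with vertex $g$ are morphisms $(\theta_j,\phi_j)\colon\lambda_j\to g$ and 2-cells of $\Sl$
\[
(\theta_j,\phi_j)\Longrightarrow(\theta_k,\phi_k)\,Ha=\big(\theta_k\,Da,\ (\phi_k\,Da)\cdot\lambda_a\big).
\]
Such a 2-cell is a 2-cell $\theta_a\colon\theta_j\Rightarrow\theta_k\,Da$ of $\E$ with $g\theta_a\cdot\phi_j=(\phi_k\,Da)\cdot\lambda_a$, and this is equation~\eqref{eq:modification} for $\phi\colon\lambda\to g\theta$. Since $\dom$ is faithful on hom-categories and reflects identity 2-cells, the data form a marked cocone exactly when $\theta$ is one. In the same way, a modification $(\theta,\phi)\to(\theta',\phi')$ is a modification $m\colon\theta\to\theta'$ whose components are 2-cells of $\Sl$. The latter condition reads $gm\cdot\phi=\phi'$.
\end{proof}

From now on we write diagrams in $\Sl$ as pairs $(D,\lambda)$, and marked cocones as pairs $(\theta,\phi)$. By~\eqref{eq:modification}, the components of $(\theta,\phi)$ are cartesian if and only if the modification $\phi$ is invertible, and tight if and only if it is an identity.

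\begin{theorem}\label{thm:reflection}
Let $\zeta=(\theta,\phi)$ be a marked cocone for $H=(D,\lambda)$ with vertex $q\colon C\to M$. If $\theta$ is universal and $\phi$ is invertible, then $\zeta$ is universal.
\end{theorem}

\begin{proof}
Since $\theta^*_M$ is fully faithful and $\phi$ is invertible, for every $r\colon C\to M$ the map
\begin{equation}\label{eq:bijection}
\{\text{2-cells }q\Rightarrow r\}\longrightarrow\{\text{modifications }\lambda\to r\theta\},\qquad\gamma\mapsto\gamma\theta\cdot\phi,
\end{equation}
is a bijection. We use nothing else about $\phi$.

Fix $g\colon E\to M$. By the composition law of $\Sl$, the functor $\zeta^*_g\colon\Sl(q,g)\to\Mark(H,g)$ is
\[
(u,\gamma)\mapsto(u\theta,\ \gamma\theta\cdot\phi),\qquad\alpha\mapsto\alpha\theta.
\]
It is bijective on objects, by the bijectivity of $u\mapsto u\theta$ and by~\eqref{eq:bijection} for $r=gu$. A morphism between the images of $(u,\gamma)$ and $(u',\gamma')$ is a modification $u\theta\to u'\theta$, hence of the form $\alpha\theta$ for a unique $\alpha\colon u\Rightarrow u'$, subject to
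\[
(g\alpha\cdot\gamma)\theta\cdot\phi=\gamma'\theta\cdot\phi.
\]
By~\eqref{eq:bijection} for $r=gu'$, this condition is equivalent to $g\alpha\cdot\gamma=\gamma'$. So $\zeta^*_g$ is also fully faithful.
\end{proof}

\begin{recall}
A 2-functor $p$ is a \dfn{cloven discrete 2-fibration} if its underlying functor is a cloven fibration and it acts on hom-categories by discrete opfibrations; compare Lambert's~\cite{Lambert}. Mesiti calls it a \dfn{2-colim-fibration} if, in addition, whenever a universal marked cocone with vertex $pS$ is lifted to a cocone with vertex $S$ and components in the cleavage, the lifted cocone is universal. The shapes allowed in~\cite{Mesiti} are those of Recall~\ref{rec:street} below; we allow all.
\end{recall}

\begin{theorem}\label{thm:decomposition}
Let $\theta$ be a universal marked cocone for $D\colon\J\to\E$ with vertex $C$, and let $q\colon C\to M$. Then $(\theta,\id)$ exhibits $q$ as the marked oplax colimit of the $\F$-diagram $L^q=(D,q\theta)$. Moreover, $\dom$ is a $2$-colim-fibration, with the tight morphisms as cleavage.
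\end{theorem}

\begin{proof}
The first claim is Theorem~\ref{thm:reflection} for $\phi=\id$.

For the second, note that the morphisms $t\to gu$ over $v$ and the morphisms $t\to g$ over $uv$ are both given by the 2-cells $t\Rightarrow guv$, and that composition with $(u,\id)\colon gu\to g$ leaves these 2-cells unchanged. So the tight morphisms form a cleavage. A 2-cell $\alpha\colon u\Rightarrow u'$ has exactly one lifting with source $(u,\gamma)$, the one with target $(u',g\alpha\cdot\gamma)$. Hence $\dom$ is a cloven discrete 2-fibration. By Proposition~\ref{prop:comma}, a lifting of $(D,\theta)$ with vertex $q$ and tight components must have $\phi=\id$ and $\lambda=q\theta$. It is universal by the first claim.
\end{proof}

\begin{recall}[Street's~\cite{Street}]\label{rec:street}
Let $W\colon\A\op\to\Cat$ be a 2-functor with $\A$ small. Its \dfn{2-category of elements} $\int W$ has as objects the pairs $(A,x)$ with $x\in WA$. A morphism $(A,x)\to(B,y)$ is a pair $(f,\xi)$ with $f\colon A\to B$ and $\xi\colon x\to(Wf)y$. A 2-cell $(f,\xi)\Rightarrow(f',\xi')$ is a 2-cell $\delta\colon f\Rightarrow f'$ with $(W\delta)_y\,\xi=\xi'$. Mark the morphisms $(f,\id)$, and let $\G(W)\colon\int W\to\A$ be the projection. Marked oplax colimits of this shape are called \dfn{cartesian-marked oplax conical} in~\cite{Mesiti}.

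For every 2-functor $F\colon\A\to\E$, the formulas $\theta_{(A,x)}=\nu_A(x)$ and $\theta_{(f,\xi)}=\nu_A(\xi)$ define an isomorphism, 2-natural in $E$, from the category of 2-natural transformations $\nu\colon W\Rightarrow\E(F-,E)$ to $\Mark(F\G(W),E)$. In particular, $\colim^WF$ is the marked oplax colimit of $F\G(W)$.
\end{recall}

\begin{corollary}\label{cor:weighted}
Every morphism $q\colon\colim^WF\to M$ is the cartesian-marked oplax conical colimit of the $\F$-diagram $L^q=(F\G(W),q\theta)\colon\int W\to\Sl$, where $\theta$ corresponds to the universal cocylinder for $F$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:decomposition} to $D=F\G(W)$.
\end{proof}

The same proofs cover weaker colimits. \dfn{Sigma} cocones and cocylinders are defined by asking the 2-cells over marked arrows to be invertible instead of identities. We say \dfn{bi-universal} when the comparison functors are equivalences.

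\begin{corollary}\label{cor:sigma}
Theorems~\ref{thm:preservation} and~\ref{thm:reflection} and the first claim of Theorem~\ref{thm:decomposition} also hold for universal, and for bi-universal, sigma cocylinders and cocones. Here $L^q$ sends marked arrows to cartesian morphisms rather than tight ones.
\end{corollary}

\begin{proof}
The condition on marked arrows entered only in~\eqref{eq:products} and in Proposition~\ref{prop:comma}(b). Both hold in the sigma case, because invertibility in a product is checked in each factor and $\dom$ reflects invertible 2-cells.

For bi-universality, the formula that ends the proof of Theorem~\ref{thm:preservation} turns a pseudo-inverse of $R\times T$ into one of $T$. In Theorem~\ref{thm:reflection}, the proofs of~\eqref{eq:bijection} and of full faithfulness are unchanged. Given a cocone $(\sigma,\psi)$ with vertex $g$, choose $u$ and an isomorphism $m\colon\sigma\to u\theta$. Then $m$ is an isomorphism from $(\sigma,\psi)$ to $(u\theta,gm\cdot\psi)$, which lies in the image of $\zeta^*_g$ by~\eqref{eq:bijection}. The claim about $L^q$ is again the case $\phi=\id$.
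\end{proof}

By Descotte, Dubuc and Szyld's~\cite{DDS}, the $W$-weighted pseudocolimit (respectively, bicolimit) of $F$ is the vertex of a universal (respectively, bi-universal) sigma cocone for $F\G(W)$. So Corollary~\ref{cor:sigma} gives the analogues of Corollary~\ref{cor:weighted} for these colimits, which form~\cite[Corollary~3.18]{Mesiti}.

\section{Lifting and characterization of colimits}\label{sec:lifting}

We first complete the proof of Theorem~\ref{thm:main}. The rest of the section consists of complements, beginning with a description of the colimits of arbitrary diagrams in $\Sl$.

A family of morphisms with codomain $q$ \dfn{jointly detects tightness} if a morphism out of $q$ is tight whenever all its composites with the family are.

\begin{theorem}\label{thm:lifting}
Let $H=(D,\lambda)$ be an $\F$-diagram and let $\theta$ be a universal marked cocone for $D$ with vertex $C$. Exactly one marked cocone for $H$ lies over $\theta$ and has tight components. It is universal, and its components jointly detect tightness.
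\end{theorem}

\begin{proof}
By Proposition~\ref{prop:comma}, such a cocone is $(\theta,\id)$, with a vertex $q\colon C\to M$ satisfying $q\theta=\lambda$. As $\lambda$ is marked, there is exactly one such $q$. The cocone is universal by Theorem~\ref{thm:reflection}. Its composite with $(u,\gamma)\colon q\to g$ is $(u\theta,\gamma\theta)$. If this has tight components, then $\gamma\theta$ is an identity, and so is $\gamma$ because $\theta^*_M$ is an isomorphism.
\end{proof}

Theorems~\ref{thm:preservation}, \ref{thm:reflection}, \ref{thm:decomposition} and~\ref{thm:lifting} are the four parts of Theorem~\ref{thm:main}. Since preservation holds without restrictions, we also get a necessary and sufficient condition for universality.

\begin{theorem}\label{thm:characterization}
Suppose that the products $M\times E$ exist. A marked cocone $\zeta=(\theta,\phi)$ with vertex $q$, for an arbitrary $2$-functor $H=(D,\lambda)$, is universal if and only if
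\begin{enumerate}[label=\textup{(\alph*)}]
\item $\theta$ is universal, and
\item every modification from $\lambda$ to a marked cocone factors uniquely through $\phi\colon\lambda\to q\theta$.
\end{enumerate}
In that case, $\zeta$ has cartesian components if and only if $\lambda$ is isomorphic in $\Oplax(D,M)$ to a marked cocone.
\end{theorem}

\begin{proof}
Conditions (a) and (b) make~\eqref{eq:bijection} a bijection, so they are sufficient by the proof of Theorem~\ref{thm:reflection}. Conversely, let $\zeta$ be universal. Theorem~\ref{thm:preservation} gives (a). The isomorphism $\zeta^*_{\id_M}$ sends the initial object $(q,\id)$ of $\Sl(q,\id_M)$ to $(q\theta,\phi)$, which is therefore initial in $\Mark(H,\id_M)$. By Proposition~\ref{prop:comma}, this is (b).

If $\phi$ is invertible, then $\lambda$ is isomorphic to the marked cocone $q\theta$. If $\psi\colon\lambda\to\sigma$ is invertible and $\sigma$ is marked, then $(\sigma,\psi)$ is initial in $\Mark(H,\id_M)$ too. It is thus isomorphic to $(q\theta,\phi)$, and $\phi$ is invertible.
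\end{proof}

\begin{example}
Let $\E=\Cat$, let $\J$ be a connected category with all arrows marked, and let $D$ be constant at the terminal category. Then $\Oplax(D,X)$ is the functor category $[\J,X]$, and the marked cocones are the constant functors. By connectedness, the identity cocone $\theta$ is universal. Theorem~\ref{thm:characterization} says that $(\theta,\phi)$ is universal exactly when $\phi$ is a colimit cocone for $\lambda\colon\J\to M$. For instance, a non-invertible coequalizer in $M$ gives a coequalizer in $\Sl$ which is not cartesian and whose diagram is not an $\F$-diagram. Theorem~\ref{thm:preservation} applies to this cocone, whereas the preservation results of~\cite{Mesiti} do not.
\end{example}

\begin{example}
The hypothesis on products cannot be dropped from Theorem~\ref{thm:preservation}. If $\E$ is discrete with two objects, then $\Sl$ is the terminal 2-category. So $\id_M$ is initial in $\Sl$, but $M$ is not initial in $\E$.
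\end{example}

\begin{remark}
Theorem~4.5 of~\cite{Mesiti} also records the adjunction from which preservation is derived there: $U=M\times-$ is a strict right-semi-lax tight right $\F$-adjoint of $\dom$. We have not needed it, but it can be verified directly from Mesiti's formulas
\begin{gather*}
UE=(\pr_1\colon M\times E\to M),\qquad Uu=(M\times u,\id),\qquad U\alpha=M\times\alpha,\\
\varepsilon_E=\pr_2,\qquad\eta_t=(\pair{t}{\id},\id),\qquad
\eta_{(u,\gamma)}=\pair{\gamma}{\id_u}\colon(\pair{t}{u},\id)\Rightarrow(\pair{gu}{u},\gamma),
\end{gather*}
where $(u,\gamma)\colon t\to g$. The counit $\varepsilon$ is 2-natural. In the first coordinate, the lax naturality axioms for $\eta$ restate the definitions of identities, composites and 2-cells of $\Sl$; in the second they are trivial. All $Uu$ and $\eta_t$ are tight, and $\eta_{(u,\gamma)}$ is an identity when $(u,\gamma)$ is tight. The triangle identities hold on components, since $\pr_2\pair{t}{\id}=\id$ and $(M\times\pr_2)\pair{\pr_1}{\id}=\id$. They hold on structure 2-cells, since $\pr_2\,\eta_{(u,\gamma)}$ and $\eta_{Uu}$ are identities. Finally, the two swallowtail composites are whiskerings of $\eta_{\eta_t}$ and $\varepsilon_{\varepsilon_E}$, which are identities.
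\end{remark}

\end{document}
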